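\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Ko}{{\mathcal K}_o}
\newcommand{\Po}{{\mathcal P}_o}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Centro-affine valuations on log-concave functions]{Centro-affine valuations on the space of log-concave functions}
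\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous and $\SL(n)$ invariant valuations on the space of integrable log-concave functions on $\R^n$, $n\ge3$, that are positive near the origin. No invariance under translations is assumed, so that the result is a functional version of the centro-affine Hadwiger theorem. We also show that the classification fails for $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a family of extended real-valued functions. A map $\mu:X\to\R$ is a {\em valuation} if
$$
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v)
$$
whenever the four functions belong to $X$, where $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. Valuations on families of sets are defined in the same way, with union and intersection. Much of the work on function spaces looks for counterparts of the classification theorems for convex bodies, for which we refer to \cite[Chapter 6]{Schneider}.

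The theorem that concerns us is the {\em centro-affine Hadwiger theorem} of Haberl and Parapatits \cite{HP}, which followed work of Ludwig \cite{Ludwig} and of Ludwig and Reitzner \cite{LR}. Let $\Ko^n$ be the set of convex bodies in $\R^n$, $n\ge2$, with the origin in their interior. The continuous case of the theorem says that every continuous and $\SL(n)$ invariant valuation on $\Ko^n$ has the form
\begin{equation}\label{HP intro}
\sigma(K)=c_0+c_1V_n(K)+c_2V_n(K^\circ),
\end{equation}
where $V_n$ is the volume and $K^\circ$ is the polar body. Translations play no role in this statement.

\medskip

We recall what is known for functions. Colesanti and Lombardi \cite{CL} classified the continuous and rigid motion invariant valuations on quasi-concave functions. Colesanti, Ludwig and Mussnig proved a Hadwiger theorem on convex functions \cite{CLM-H}. They also classified the non-negative, continuous, $\SL(n)$ and translation invariant valuations on coercive convex functions \cite{CLM}. The results closest to ours are due to Mussnig. He showed that on finite coercive convex functions \cite{M1}, and on finite super-coercive ones \cite{M2}, the valuations with the same four properties have the form
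\begin{equation}\label{Mussnig}
\zeta_0(\min u)+\int_{\R^n}\zeta_1(u)\,dx+\int_{\dom u^*}\zeta_2\big(\sca{y}{\nabla u^*}-u^*\big)\,dy,
\end{equation}
where $u^*$ is the Legendre transform of $u$. In \cite{M2} he also obtained the dual statement, in which translations are replaced by the addition of linear functions. For related results on function-valued valuations see Li \cite{Li}.

Each of these classifications assumes some form of translation invariance. This excludes, for instance, $\int e^{-u}+\int e^{-u^*}$, which is the most direct analogue of \eqref{HP intro}. As far as we know, the problem of classifying continuous valuations on convex functions under $\SL(n)$ invariance alone has remained open. We solve it for $n\ge3$.

\medskip

Let $\C^n$ be the space of lower semicontinuous convex functions $u:\R^n\to(-\infty,+\infty]$ that are finite near the origin and tend to $+\infty$ at infinity, endowed with epi-convergence. The functions $e^{-u}$, $u\in\C^n$, are the upper semicontinuous, integrable, log-concave functions that are positive near the origin. The Legendre transform maps $\C^n$ onto itself, as polarity does with $\Ko^n$. A valuation $\mu$ will be called {\em invariant} if $\mu(u\circ g)=\mu(u)$ for every $g\in\SL(n)$.

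Invariant valuations can be built from functions of one variable, by imitating the formula for the volume in polar coordinates. Let $\V_n$ be the space of continuous valuations $\Phi$ on $\C^1$ such that
\begin{equation}\label{hom Phi}
\Phi(w(\cdot/\lambda))=|\lambda|^n\,\Phi(w)\quad\forall\,w\in\C^1,\ \lambda\ne0.
\end{equation}
For $u\in\C^n$ and $x\neq0$ let $u_x(r)=u(rx)$, $r\in\R$, and set
\begin{equation}\label{mu Phi}
\mu_\Phi(u)=\frac12\int_{\sfe}\Phi(u_\theta)\,d\theta.
\end{equation}
This is a continuous and invariant valuation. Our main result says that this construction and its dual account for all such valuations, up to two elementary terms.

\begin{thm}\label{main}
Let $n\ge3$. A map $\mu:\C^n\to\R$ is a continuous and invariant valuation if and only if there exist continuous functions $\varphi,\psi:\R\to\R$ and $\Phi,\Psi\in\V_n$ such that
\begin{equation}\label{main formula}
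\mu(u)=\varphi(u(0))+\psi(\min u)+\mu_\Phi(u)+\mu_\Psi(u^*)\quad\forall\,u\in\C^n.
\end{equation}
Moreover, $\Phi$ and $\Psi$ are unique, and $\varphi$ and $\psi$ are unique up to opposite additive constants.
\end{thm}

The space $\V_n$ is described in Proposition \ref{one variable}: its elements are the limits of Stieltjes sums built from a continuous kernel of two variables. The simplest ones have a density $F\in C_c(\R^2)$, and for them \eqref{mu Phi} becomes
\begin{equation}\label{mu F}
\mu_F(u)=\int_{\dom u}F\big(u(x)-\sca{x}{\nabla u(x)},\,u(x)\big)\,dx.
\end{equation}
This leads to a second form of the classification, which also applies to the two spaces studied by Mussnig. Compared with \eqref{Mussnig}, both translation invariance and non-negativity are dropped.

\begin{thm}\label{density}
Let $n\ge3$, and let $\D$ be an $\SL(n)$ invariant subset of $\C^n$ containing all finite super-coercive convex functions. A map $\mu:\D\to\R$ is a continuous and invariant valuation if and only if it is the limit, uniform on compact subsets of $\D$, of a sequence of functionals of the form
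\begin{equation}\label{explicit}
u\mapsto\varphi(u(0))+\psi(\min u)+\mu_F(u)+\mu_G(u^*),
\end{equation}
with $\varphi,\psi\in C(\R)$ and $F,G\in C_c(\R^2)$.
\end{thm}

The passage to the limit cannot be omitted, as there are elements of $\V_n$ that have no density (Remark \ref{no density}). The restriction on the dimension cannot be omitted either, in contrast with \eqref{HP intro} and \eqref{Mussnig}.

\begin{thm}\label{planar}
There exists a continuous and $\SL(2)$ invariant valuation on $\C^2$ that is neither of the form \eqref{main formula} nor a point-wise limit of functionals of the form \eqref{explicit}.
\end{thm}

We do not classify the valuations on $\C^2$.

\medskip

The proof is based on the idea of Colesanti and Lombardi \cite{CL}. They evaluate a valuation on functions whose level sets are given by a single convex body, apply Hadwiger's theorem with coefficients depending on the level, and recover all other values through step functions. Step functions are not convex, and we use piecewise affine functions instead. Our test functions are affine functions restricted to a double pyramid, so that their level sets are dilates of a single body of dimension $n-1$. To this body we apply \eqref{HP intro}. Double pyramids were used for valuations on polytopes in \cite{Ludwig} and \cite{HP}. Our reduction differs in that their bases lie in one fixed hyperplane and only shears are available.

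The paper is organized as follows. Sections 2 and 3 contain preliminaries on convex bodies and convex functions. In section 4 we study the valuations \eqref{mu Phi} and the space $\V_n$. Section 5 contains the reduction to double pyramids, and section 6 the classification of homogeneous valuations. Theorems \ref{main} and \ref{density} are proved in section 7, and Theorem \ref{planar} in section 8.

\section{Notations and preliminaries}

For $x\in\R^n$ we write $x=(x',x_n)$ with $x'\in\R^{n-1}$, and $e_1,\dots,e_n$ is the canonical basis. The closed unit ball is $B^n$, and $\kappa_n$ is its volume. We denote by $\one_K$ the characteristic function of a set $K$, and by $I_K$ the function equal to $0$ on $K$ and to $+\infty$ elsewhere.

If $f$ is continuous on $\R^n\setminus\{0\}$ and positively homogeneous of degree $-n$, then
\begin{equation}\label{sphere}
\int_{\sfe}f(g\theta)\,d\theta=\int_{\sfe}f(\theta)\,d\theta\quad\forall\,g\in\SL(n).
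\end{equation}
Indeed, for $f>0$ the right-hand side is $nV_n(\{f\ge1\})$. If $f$ is also even, this integral equals $2\int_{\R^{n-1}}f(z,1)\,dz$.

\subsection{Convex bodies}

The set $\Ko^n$ carries the Hausdorff metric, and $\Po^n$ is the dense subset of polytopes. The support function and the radial function of $K$ are $h_K$ and $\rho_K$. Polarity is a homeomorphism of $\Ko^n$, and it exchanges $K\cup L$ and $K\cap L$ when the union is convex (see \cite[Section 1.6]{Schneider}).

\begin{thm}[\bf Haberl--Parapatits \cite{HP}]\label{HP}
Let $k\ge2$. Every continuous and $\SL(k)$ invariant valuation on $\Ko^k$ is of the form $K\mapsto c_0+c_1V_k(K)+c_2V_k(K^\circ)$, with $c_0,c_1,c_2\in\R$.
\end{thm}

For $Q\in\Ko^{n-1}$ and $c,d>0$, the {\em double pyramid} $D(Q;c,d)$ is the convex hull of $Q\times\{0\}$, $ce_n$ and $-de_n$. Its sections at the heights $\lambda c$ and $-\lambda d$, $0\le\lambda\le1$, are copies of $(1-\lambda)Q$. Its polar body is the prism $Q^\circ\times[-1/d,1/c]$.

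\subsection{An extension lemma}

We need a variant of the extension theorems of Volland \cite{Volland} and Groemer \cite{Groemer}, for families in which cuts through the origin are not allowed. Functions that agree a.e. are identified.

\begin{lemma}\label{extension}
Let $\mathcal G$ be a convex set of affine functions on $\R^k$. Let $\mathcal P$ be a family of polyhedra with non-empty interior, each of which is a finite intersection of sets $\{g\le0\}$, $g\in\mathcal G$. Assume that $P\cap\{g\le0\}\in\mathcal P$ for all $P\in\mathcal P$ and $g\in\mathcal G$, and that any finitely many members of $\mathcal P$ are contained in a member of $\mathcal P$. Then for every valuation $\sigma$ on $\mathcal P$ there is a linear functional on the span of $\{\one_P:P\in\mathcal P\}$ that maps $\one_P$ to $\sigma(P)$.
\end{lemma}

\begin{proof}
Set $T_g\sigma(P)=\sigma(P\cap\{g\le0\})$ and $\Delta_g\sigma=\sigma-T_g\sigma$. These operators commute and map valuations to valuations. We claim that, for every valuation $\sigma$,
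\begin{equation}\label{incl-excl}
P\cap\{g_1>0,\dots,g_m>0\}=\varnothing\quad\Rightarrow\quad\Delta_{g_1}\cdots\Delta_{g_m}\sigma(P)=0.
\end{equation}
This is trivial for $m=1$, and it is the valuation property for $m=2$. Let $m\ge3$. We separate the image of $P$ under $(g_1,\dots,g_m)$ from the open positive orthant, and obtain a convex combination $\sum\lambda_ig_i$ that is non-positive on $P$. We may assume $\lambda_1>0$. Let $h=(\lambda_1g_1+\lambda_2g_2)/(\lambda_1+\lambda_2)\in\mathcal G$, and write $\sigma=T_h\sigma+\Delta_h\sigma$ in \eqref{incl-excl}. The first term gives zero by the case $m=2$, because $P\cap\{h\le0\}$ does not meet $\{g_1>0,g_2>0\}$. The second gives zero by induction, because $P$ does not meet $\{h>0,g_3>0,\dots,g_m>0\}$. This proves the claim.

Now let $\sum c_i\one_{P_i}=0$ a.e. Choose $P\in\mathcal P$ containing every $P_i$, and $g_1,\dots,g_m\in\mathcal G$ such that $P_i=P\cap\{g_j\le0\ \forall j\in J_i\}$ for suitable index sets $J_i$. For $J\subset\{1,\dots,m\}$ let
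$$
E_J=\{x\in P:\ g_j(x)>0\Leftrightarrow j\in J\},\qquad
\sigma_J=\prod_{j\in J}\Delta_{g_j}\prod_{j\notin J}T_{g_j}\,\sigma(P).
$$
Then $\one_{P_i}=\sum\one_{E_J}$ and $\sigma(P_i)=\sum\sigma_J$, both sums being over the sets $J$ disjoint from $J_i$. If $E_J$ is empty, then $\sigma_J=0$ by \eqref{incl-excl}. Otherwise $E_J$ is a non-empty relatively open subset of a member of $\mathcal P$, so it has positive measure. In that case the sum of the $c_i$ with $J_i\cap J=\varnothing$ is zero. Hence $\sum c_i\sigma(P_i)=0$.
\end{proof}

The lemma applies to $\Po^k$, with $\mathcal G=\{g:g(0)<0\}$. We write $\sigma(C)$ for the value of the extension at $\one_C$.

A polytope with non-empty interior is called {\em generic} if none of its facet hyperplanes contains the origin. Let $C\subset M\in\Po^k$ be cut out of $M$ by $m$ closed half-spaces whose boundaries do not contain the origin. Each of them has, a.e., a characteristic function of the form $\one_H$ or $1-\one_H$, where $H$ is a closed half-space with the origin in its interior. Expanding the product we get
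\begin{equation}\label{cells}
\one_C=\sum_j\pm\one_{M_j}\quad\mbox{a.e.},\qquad M_j\in\Po^k,\quad M_j\subset M,
\end{equation}
with at most $2^m$ terms. In particular $\sigma(C)$ is defined for every generic polytope $C$.

\section{Convex functions}

\subsection{The space $\C^n$}

Epi-convergence is metrizable. The next lemma collects the properties that we use.

\begin{lemma}\label{facts}
\begin{itemize}
\item[(i)] A sequence $u_k$ converges to $u$ in $\C^n$ if and only if it converges point-wise on a dense set. In this case the convergence is uniform on compact sets disjoint from the boundary of $\dom u$.
\item[(ii)] The Legendre transform is an involutive homeomorphism of $\C^n$. If $u\wedge v$ is convex, then $(u\wedge v)^*=u^*\vee v^*$ and $(u\vee v)^*=u^*\wedge v^*$.
\item[(iii)] The sets $\A_m=\{u\in\C^n:\ u\le m\mbox{ and }u^*\le m\mbox{ on }\frac1mB^n\}$ are compact, and every compact subset of $\C^n$ lies in one of them.
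\item[(iv)] The map $(u,x)\mapsto u_x$ is continuous from $\C^n\times(\R^n\setminus\{0\})$ to $\C^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 7.17]{RW}. For (ii) see \cite[Theorems 11.8 and 11.34]{RW} and \cite[Section 3]{CLM-Hess}. The condition on $u^*$ in (iii) means that $u(x)\ge|x|/m-m$. Both bounds pass to epi-limits, so $\A_m$ is compact by \cite[Theorem 7.6]{RW}. By (i) and (ii), every $u$ has a neighborhood contained in some $\A_m$. Finally, (iv) follows from (i), because a line through the origin meets the boundary of $\dom u$ in at most two points.
\end{proof}

The continuity of the elementary operations used below (maxima, addition of indicator functions, truncations, compositions) follows from (i).

If $\mu$ is a continuous and invariant valuation, so is $u\mapsto\mu(u^*)$. Since $\min u=-u^*(0)$, the first two terms in \eqref{main formula} are continuous and invariant valuations. We say that $\mu$ has {\em degree} $k$ if $\mu(u(\cdot/\lambda))=\lambda^k\mu(u)$ for all $\lambda>0$. The Legendre transform changes the sign of the degree.

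\begin{defn}
We denote by $\C^n_b$ the set of functions in $\C^n$ with bounded domain. A valuation on $\C^n_b$ is {\em boundedly continuous} if it is continuous on $\{u:\dom u\subset RB^n\}$ for every $R>0$.
\end{defn}

The set $\C^n_b$ is dense in $\C^n$, as $u+I_{RB^n}\to u$ for $R\to\infty$.

\subsection{Piecewise affine functions}

We call $u$ {\em piecewise affine} if
\begin{equation}\label{pa}
u=\ell_1\vee\dots\vee\ell_m+I_P,
\end{equation}
where the $\ell_i$ are affine and $P\in\Po^n$. Here and below, maxima are taken before indicator functions are added. Lemma \ref{extension} applies to the epigraphs of these functions. The set $\mathcal G$ consists of the functions $(x,t)\mapsto\sca px-\gamma t-\beta$ with $\gamma>0$, or with $\gamma=0$ and $\beta>0$.

\begin{lemma}\label{pa lemma}
Let $\mu$ be a valuation on $\C^n_b$.
\begin{itemize}
\item[(i)] If $u$ is given by \eqref{pa} and the numbers $\ell_i(0)$ are distinct, then $\mu(u)$ is a sum of at most $m2^{m-1}$ terms $\pm\mu(\ell_i+I_{P'})$, with $P'\in\Po^n$ and $P'\subset P$.
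\item[(ii)] If $\mu$ is boundedly continuous and $\mu(\ell+I_P)=0$ for every affine $\ell$ and every $P\in\Po^n$, then $\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_i=\{x\in P:u(x)=\ell_i(x)\}$. The characteristic function of the epigraph of $u$ is a.e. equal to $\sum_i\one_{C_i}(x)\one_{\{t\ge\ell_i(x)\}}$. None of the sets $\{\ell_i=\ell_j\}$, $i\ne j$, contains the origin. Thus \eqref{cells} applies to each $C_i$, and (i) follows from Lemma \ref{extension}.

Every $u\in\C^n_b$ is the supremum of countably many affine functions. Hence it is a limit of functions \eqref{pa}, with $P$ a fixed cube. A small perturbation makes the $\ell_i(0)$ distinct, and (ii) follows from (i).
\end{proof}

\section{Integral valuations}

\subsection{Integrals over lines}

For $w\in\C^1$ and $\rho>0$ we set
$$
w_{[\rho]}=w+I_{[-\rho,\rho]},\qquad\widehat w(x)=w(x_n)+I_{B^{n-1}}(x').
$$

\begin{proposition}\label{lines}
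Let $n\ge2$. If $\Phi\in\V_n$, then $\mu_\Phi$ is a continuous and invariant valuation of degree $n$, and
\begin{equation}\label{cylinder}
\mu_\Phi(\widehat w)=(n-1)\kappa_{n-1}\int_0^\infty\Phi(w_{[\rho]})\,\rho^{-n}\,d\rho.
\end{equation}
The map $\Phi\mapsto\mu_\Phi$ is injective. If $\Phi$ is a boundedly continuous valuation on $\C^1_b$ that satisfies \eqref{hom Phi}, the same statements hold on $\C^n_b$, with bounded continuity.
\end{proposition}

\begin{proof}
Restriction to a line commutes with maxima, minima and dilations. This gives the valuation property and the degree. Continuity follows from Lemma \ref{facts}(iv) and the compactness of $\sfe$. The function $x\mapsto\Phi(u_x)$ is even and homogeneous of degree $-n$, and $(u\circ g)_x=u_{gx}$. So \eqref{sphere} gives the invariance, and we also have $\mu_\Phi(u)=\int_{\R^{n-1}}\Phi(u_{(z,1)})\,dz$. As $\widehat w_{(z,1)}=w_{[1/|z|]}$, we obtain \eqref{cylinder}.

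Assume that $\mu_\Phi=0$, and let $M(R)=\int_0^R\Phi(w_{[\rho]})\rho^{-n}d\rho$. Formula \eqref{cylinder} for $w_{[R]}$ reads $(n-1)M(R)+RM'(R)=0$. Thus $R^{n-1}M(R)$ is constant, and it tends to $0$ with $R$. Hence $\Phi(w_{[R]})=0$ for all $w$ and $R$, and $\Phi=0$.
\end{proof}

\subsection{Valuations in one variable}

\begin{lemma}\label{kernel}
Let $k>0$. Let $Y(\ell,J)$ be a continuous function of an affine function $\ell$ on $\R$ and of an interval $J\in\Ko^1$. Assume that $Y$ is a valuation in $J$, and that $Y(\ell(\cdot/\lambda),\lambda J)=|\lambda|^kY(\ell,J)$ for $\lambda\ne0$. Then there exists $a\in C(\R^2)$ such that
$$
Y(\ell,[-d,c])=c^k\,a(\ell(0),\ell(c))+d^k\,a(\ell(0),\ell(-d)).
$$
\end{lemma}

\begin{proof}
By the valuation property, $Y(\ell,[-d,c])-Y(\ell,[-d,c/2])$ does not depend on $d$. Taking $d=c$ and rescaling, we see that it equals $c^kb(\ell(0),\ell(c))$ for some $b\in C(\R^2)$. By reflection, halving $d$ decreases $Y$ by $d^kb(\ell(0),\ell(-d))$. Moreover $Y(\ell,2^{-j}J)=2^{-jk}Y(\ell(2^{-j}\cdot),J)\to0$. The claim follows with
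$$
a(s,t)=\sum_{j=0}^\infty2^{-jk}\,b\big(s,s+2^{-j}(t-s)\big),
$$
a series which converges locally uniformly.
\end{proof}

Let $w\in\C^1$ be piecewise affine. Let $r_0<\dots<r_m$ be a subdivision of $\dom w$ such that $w$ agrees with an affine function $\ell_i$ on $[r_{i-1},r_i]$. For $a\in C(\R^2)$ we define the Stieltjes sum
$$
S_a(w)=\sum_{i=1}^m\Big[\,r|r|^{n-1}\,a(\ell_i(0),w(r))\,\Big]_{r=r_{i-1}}^{r=r_i}.
$$
For $F\in C_c(\R^2)$ and any $w\in\C^1$ we set
\begin{equation}\label{Phi F}
\Phi_F(w)=\int_{\dom w}F(w-rw',w)\,|r|^{n-1}\,dr.
\end{equation}
In polar coordinates, $\mu_{\Phi_F}$ is the functional $\mu_F$ in \eqref{mu F}. Integrals of this kind are examples of Hessian valuations \cite{CLM-Hess}.

\begin{proposition}\label{one variable}
For a map $\Phi:\C^1\to\R$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi\in\V_n$;
\item[(b)] $\Phi$ is continuous, and $\Phi=S_a$ on piecewise affine functions for some $a\in C(\R^2)$;
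\item[(c)] $\Phi$ is the limit, uniform on compact sets, of a sequence $\Phi_{F_j}$ with $F_j\in C_c(\R^2)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b). Lemma \ref{kernel}, applied to $\Phi(\ell+I_J)$ with $k=n$, gives a kernel $a$ for which the formula holds when $m=1$. Assume that no $r_i$ is zero. If $r_{i-1}>0$, then $\one_{[r_{i-1},r_i]}=\one_{[r_0,r_i]}-\one_{[r_0,r_{i-1}]}$ a.e., and a similar identity holds if $r_i<0$. As in the proof of Lemma \ref{pa lemma}, we get $\Phi(w)=S_a(w)$. The remaining case follows by translating $w$ slightly.

\smallskip

(b) $\Rightarrow$ (c). Let $\eta$ be a smooth probability density on $\R$ with compact support, and let
$$
\widetilde\Phi(w)=\iint\Phi(e^\alpha w+\beta)\,\eta(\alpha)\eta(\beta)\,d\alpha\,d\beta.
$$
When the support of $\eta$ shrinks to $0$, $\widetilde\Phi$ tends to $\Phi$ uniformly on compact sets. By Lemma \ref{facts}(iii), it is enough to approximate $\widetilde\Phi$ uniformly on a given $\A_m$. The map $\widetilde\Phi$ satisfies (b), with the corresponding average $\tilde a$ of $a$ as its kernel. For $\lambda>0$, a change of variables shows that $\tilde a(s,s+\lambda(t-s))$ equals
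$$
\iint a(e^\alpha s+\beta,e^\alpha t+\beta)\,\eta(\alpha-\log\lambda)\,\eta\big(\beta-e^\alpha(\lambda^{-1}-1)s\big)\,d\alpha\,d\beta.
$$
Therefore
$$
F(s,t)=\frac d{d\lambda}\Big|_{\lambda=1}\lambda^n\,\tilde a(s,s+\lambda(t-s))
$$
exists and is continuous on $\R^2$. For $r\ne0$, the derivative of $r|r|^{n-1}\tilde a(s,s+pr)$ with respect to $r$ is $|r|^{n-1}F(s,s+pr)$. Hence $\widetilde\Phi(w)$ is given by the integral in \eqref{Phi F} when $w$ is piecewise affine. By interpolation and dominated convergence, the same holds when $\dom w$ is compact and $w$ is Lipschitz on it.

It remains to cut off $F$. Let
$$
F_j(s,t)=F(s,t)\int_j^{j+1}\one_{\{|s|\le T,\ |t|\le T\}}\,dT.
$$
Let $w\in\A_m$ and $T>m$. We have $w\ge-m$ and $w-rw'\le w(0)\le m$, and $w-rw'$ is non-increasing in $|r|$ on each half-line. So the set where $|w-rw'|\le T$ and $|w|\le T$ is, up to a null set, a compact interval $J_T(w)$ with $0$ in its interior. On this interval $|rw'|\le2T$, so $w$ is Lipschitz there. Consequently, for $j>m$,
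$$
\Phi_{F_j}(w)=\int_j^{j+1}\widetilde\Phi(w+I_{J_T(w)})\,dT.
$$
Suppose that $w_j\to w$ and $T_j\to\infty$. Each interior point of $\dom w$ belongs to $J_{T_j}(w_j)$ for large $j$, so $w_j+I_{J_{T_j}(w_j)}\to w$. As $\A_m$ is compact, $\Phi_{F_j}\to\widetilde\Phi$ uniformly on $\A_m$.

\smallskip

(c) $\Rightarrow$ (a). It is enough to show that $\Phi_F\in\V_n$. Condition \eqref{hom Phi} is a change of variable. The valuation property holds because the derivatives of two convex functions agree a.e. on the set where the functions are finite and equal. If $w_k\to w$, then $w_k'\to w'$ a.e. in $\dom w$, and $w_k\to\infty$ outside its closure. By Lemma \ref{facts}(iii), the integrands vanish outside a fixed bounded interval. Continuity follows by dominated convergence.
\end{proof}

\begin{remark}\label{no density}
Let $h\in C(\R)$. For $w\in\C^1$, let $\rho$ be the minimum point of the strictly convex function $w(r)-\log r$ on $(0,\infty)$. Set $\Phi_+(w)=\rho^nh(w(\rho))$ and $\Phi(w)=\Phi_+(w)+\Phi_+(w(-\,\cdot))$. The minimum point and the minimum value depend continuously on $w$.

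Let $f_1,f_2$ be two such strictly convex functions, with minimum points $\rho_1,\rho_2$. Assume that $f_1\wedge f_2$ is convex and that $f_1(\rho_1)\le f_2(\rho_2)$. Then $f_1(\rho_2)\le f_2(\rho_2)$, since otherwise $\rho_2$ would be a second local minimum point of $f_1\wedge f_2$. So $f_1\wedge f_2$ has the minimum point and value of $f_1$, and $f_1\vee f_2$ has those of $f_2$. It follows that $\Phi\in\V_n$.

The kernel of $\Phi$ satisfies $a(s,t)=h(t)$ for $t\le s+1$. On the other hand, the kernel of an integral \eqref{Phi F} with a locally bounded density is $\int_0^1F(s,s+\lambda(t-s))\lambda^{n-1}d\lambda$, which is locally Lipschitz in $t\ne s$. If $h$ is nowhere differentiable, $\Phi$ has no such density.
\end{remark}

\section{Reduction to double pyramids}

In this section $n\ge2$. We begin with valuations on convex bodies that are only invariant under shears. The first step of the next proof is a polar version of an argument in \cite{HP}.

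\begin{proposition}\label{prisms}
Let $\sigma$ be a continuous valuation on $\Ko^n$, invariant under the maps $S_b(y)=(y',y_n+\sca b{y'})$, $b\in\R^{n-1}$. If $\sigma$ vanishes on all prisms $M\times[-\alpha,\beta]$ with $M\in\Po^{n-1}$ and $\alpha,\beta>0$, then $\sigma=0$.
\end{proposition}

\begin{proof}
We use the linear extension of $\sigma$, which is also invariant under the maps $S_b$.

\medskip\noindent
{\bf Step 1.} For $M\in\Po^{n-1}$ and $b\in\R^{n-1}$, consider the skew prism
$$
\Pi(M,b)=\{y:\ y'\in M,\ -\alpha\le y_n\le\beta+\sca b{y'}\},
$$
where $\alpha,\beta>0$ are such that the top lies above the bottom. Increasing $\alpha$ adds the difference of two prisms, and increasing $\beta$ adds the image of such a difference under $S_b$. So $A(M,b)=\sigma(\Pi(M,b))$ does not depend on $\alpha$ and $\beta$.

Take $\beta$ large for $\Pi(M,b)$ and $\Pi(M,b+\tilde b)$, and $\beta=1$ for $\Pi(M,0)$ and $\Pi(M,\tilde b)$. Then $S_{\tilde b}$ maps the region between the tops of $\Pi(M,0)$ and $\Pi(M,b)$ onto the region between the tops of $\Pi(M,\tilde b)$ and $\Pi(M,b+\tilde b)$. Hence $A(M,\cdot)$ is additive. By continuity, $A(M,b)=\sca{A(M)}b$, where $A:\Po^{n-1}\to\R^{n-1}$ is a continuous valuation. We extend $A$ linearly as well.

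Let $\ell_1,\dots,\ell_m$ be affine functions on $\R^{n-1}$ with distinct positive values at the origin. Let $f=\min_i\ell_i$ and $C_i=\{y'\in M:f(y')=\ell_i(y')\}$. For $\alpha>0$ such that $f>-\alpha$ on $M$, put
$$
L(M,f)=\{y:\ y'\in M,\ -\alpha\le y_n\le f(y')\}.
$$
The value of $\sigma$ on this polytope does not depend on $\alpha$, so we may assume that every $\ell_i$ exceeds $-\alpha$ on $M$. Applying \eqref{cells} to each $C_i$, we write $\one_{L(M,f)}$ as a combination of characteristic functions of skew prisms. This gives
\begin{equation}\label{roof}
\sigma(L(M,f))=\sum_{i=1}^m\sca{A(C_i)}{\nabla\ell_i}.
\end{equation}

\medskip\noindent
{\bf Step 2.} We prove that $A=0$. Fix $p\in\R^{n-1}\setminus\{0\}$. For $r>0$ let $M_r=M\cap\{\sca p\cdot\le r\}$ and $k(r)=\sca{A(M_r)}p$. For $\delta>0$ let
$$
f_\delta(y')=\min\{1,\ 1-(\sca p{y'}-r)/\delta\}.
$$
Take $\alpha=1$. The polytope $L(M_{r+\delta},f_\delta)$ lies between $M_r\times[-1,1]$ and $M_{r+\delta}\times[-1,1]$, so it tends to a prism as $\delta\to0$. By \eqref{roof} and the continuity of $\sigma$,
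$$
\frac{k(r+\delta)-k(r)}\delta=-\sigma(L(M_{r+\delta},f_\delta))\to0.
$$
The continuous function $k$ has zero right derivative everywhere, so it is constant. Taking $r$ large, we get $k\equiv\sca{A(M)}p$. In other words, $\sca{A(M\cap\{\sca p\cdot>r\})}p=0$ for all $r>0$. By linearity this remains true when $M$ is replaced by a generic polytope $C$.

If $0\notin C$, there is a non-empty open set of vectors $p$ such that $C\subset\{\sca p\cdot>r\}$ for some $r>0$. Hence $A(C)=0$. If $M\subset\widetilde M$ belong to $\Po^{n-1}$, their facet hyperplanes dissect $\widetilde M\setminus M$ into generic polytopes that do not contain the origin. Therefore $A$ has a constant value $A_0$ on $\Po^{n-1}$.

Finally, apply \eqref{roof} to $f=\min\{1,1+\delta+\sca b\cdot\}$ with $|\delta|$ small. The result is $0$ for $\delta>0$, and $\sca{A_0}b$ for $\delta<0$. By continuity $A_0=0$.

\medskip\noindent
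{\bf Step 3.} Let $L\in\Po^n$ be such that its facet hyperplanes not parallel to $e_n$ meet $\R e_n$ at distinct points. Such polytopes are dense in $\Ko^n$. We have $L=\{y:y'\in M,\ -f_-(y')\le y_n\le f_+(y')\}$, with $f_\pm$ as in Step 1. For large $\alpha$,
$$
\one_L=\one_{L(M,f_+)}+\one_{L'}-\one_{M\times[-\alpha,\alpha]},
$$
where $L'$ is the reflection of $L(M,f_-)$ in $e_n^\perp$. The composition of $\sigma$ with this reflection satisfies the same hypotheses as $\sigma$. By \eqref{roof} and Step 2, $\sigma(L)=0$.
\end{proof}

Passing to polar bodies, we obtain the following statement.

\begin{corollary}\label{pyramids}
Two continuous valuations on $\Ko^n$ coincide if they are invariant under the shears $x\mapsto(x'+x_nb,x_n)$, $b\in\R^{n-1}$, and agree on all double pyramids $D(Q;c,d)$.
\end{corollary}

\begin{defn}
A {\em test function} is a function of the form $x\mapsto\ell(x_n)+I_{D(Q;c,d)}(x)$, where $\ell$ is an affine function on $\R$.
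\end{defn}

\begin{proposition}\label{test}
A boundedly continuous and invariant valuation $\mu$ on $\C^n_b$ that vanishes on all test functions is zero. The same holds for continuous and invariant valuations on $\C^n$.
\end{proposition}

\begin{proof}
For $s\in\R$, the map $P\mapsto\mu(s+x_n+I_P)$ is a continuous valuation on $\Ko^n$. It is invariant under the shears of Corollary \ref{pyramids}, because they preserve $x_n$. Hence it is zero. As $\SL(n)$ acts transitively on non-zero linear forms, $\mu(\ell+I_P)=0$ for every non-constant affine function $\ell$. By continuity this holds for constant $\ell$ too. We conclude by Lemma \ref{pa lemma}(ii) and the density of $\C^n_b$.
\end{proof}

\section{Homogeneous valuations}

Throughout this section $n\ge3$.

\subsection{The homogeneous decomposition}

Let $\mu$ be a boundedly continuous and invariant valuation on $\C^n_b$. Fix $\ell$, $c$ and $d$, and let $u_Q$ be the test function with base $Q$. The sections of $D(Q;c,d)$ are dilates of $Q$, so $Q\mapsto\mu(u_Q)$ is a valuation on $\Ko^{n-1}$. It is continuous and $\SL(n-1)$ invariant. By Theorem \ref{HP}, there are numbers $z_0,z_+,z_-$, depending on $\ell$, $c$ and $d$, such that
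$$
\mu(u_Q)=z_0+z_+V_{n-1}(Q)+z_-V_{n-1}(Q^\circ).
$$
The dilation by $\lambda>0$ differs from the map $x\mapsto(\lambda^{n/(n-1)}x',x_n)$ by an element of $\SL(n)$. Consequently
\begin{equation}\label{three terms}
\mu(u_Q(\cdot/\lambda))=z_0+\lambda^nz_+V_{n-1}(Q)+\lambda^{-n}z_-V_{n-1}(Q^\circ).
\end{equation}

\begin{proposition}\label{decomposition}
Every continuous and invariant valuation $\mu$ on $\C^n$ is, in a unique way, the sum of three continuous and invariant valuations $\mu_0,\mu_+,\mu_-$ of degrees $0$, $n$ and $-n$.
\end{proposition}

\begin{proof}
We define $\mu_0,\mu_+,\mu_-$ by solving the Vandermonde system
$$
\mu(u(\cdot/\lambda))=\mu_0(u)+\lambda^n\mu_+(u)+\lambda^{-n}\mu_-(u),\qquad\lambda=1,2,4.
$$
They are continuous and invariant valuations, and they are the only possible choice. By \eqref{three terms}, for each $\lambda>0$ the valuation $u\mapsto\mu_+(u(\cdot/\lambda))-\lambda^n\mu_+(u)$ vanishes on test functions. So it is zero, by Proposition \ref{test}. The same argument applies to $\mu_0$ and $\mu_-$.
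\end{proof}

\subsection{Valuations of degree zero}

\begin{proposition}\label{degree zero}
If $\mu$ is a continuous and invariant valuation of degree $0$ on $\C^n$, then $\mu(u)=\varphi(u(0))+\psi(\min u)$ for some $\varphi,\psi\in C(\R)$.
\end{proposition}

\begin{proof}
By \eqref{three terms}, the continuous function $z(s;c,d)=\mu(s+x_n+I_{D(Q;c,d)})$ does not depend on $Q$. By the valuation property, $z(s;c,d)-z(s;\tilde c,d)$ does not depend on $d$. So $P\mapsto z(s;h_P(e_n),h_P(-e_n))$ is a continuous valuation on $\Ko^n$. By Corollary \ref{pyramids} it equals $\mu(s+x_n+I_P)$. By invariance,
\begin{equation}\label{z}
\mu(\ell+I_P)=z\big(\ell(0);\,\max_P\ell-\ell(0),\,\ell(0)-\min_P\ell\big)
\end{equation}
for every non-constant affine function $\ell$ and every $P\in\Ko^n$.

To obtain further restrictions on $z$, we shall modify a function at many places at once. For small $\delta>0$ we choose points $\theta_1,\dots,\theta_m\in\sfe$ such that
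\begin{equation}\label{points}
\sca{\theta_i}{e_n}\ge\frac34,\qquad|\theta_i-\theta_j|\ge5\sqrt\delta\quad(i\ne j),\qquad m\ge\frac\gamma\delta,
\end{equation}
with $\gamma>0$ independent of $\delta$. This is possible because $n-1\ge2$.

\medskip\noindent
{\bf Step 1.} We prove that $z$ does not depend on $c$. Fix $s\in\R$ and $c>0$. Let $\ell_i=s+c\sca{\theta_i}\cdot$ and $f=\max_i\ell_i$. Define $P_0=B^n$ and $P_i=P_{i-1}\cap\{\sca{\theta_i}\cdot\le1-\delta\}$.

The cap $B^n\cap\{\sca{\theta_i}\cdot>1-\delta\}$ lies within distance $\sqrt{2\delta}$ of $\theta_i$. So the caps are disjoint, and $f=\ell_i$ on the $i$-th one. The maximum and the minimum of the functions $f+I_{P_{i-1}}$ and $\ell_i+I_{P_i}$ are therefore $f+I_{P_i}$ and $\ell_i+I_{P_{i-1}}$. Hence
$$
\mu(f+I_{P_{i-1}})-\mu(f+I_{P_i})=\mu(\ell_i+I_{P_{i-1}})-\mu(\ell_i+I_{P_i}).
$$
The function $\ell_i$ has the same minimum on $P_{i-1}$ and on $P_i$, while its maxima are $s+c$ and $s+c(1-\delta)$. Using \eqref{z} and summing over $i$, we get
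$$
m\,\big(z(s;c,1)-z(s;c-c\delta,1)\big)=\mu(f+I_{B^n})-\mu(f+I_{P_m}).
$$
The functions $f$ are $c$-Lipschitz with $f(0)=s$, and $(1-\delta)B^n\subset P_m\subset B^n$. So every sequence $\delta\to0$ has a subsequence along which $f+I_{B^n}$ and $f+I_{P_m}$ converge to the same element of $\C^n$. Thus the right-hand side tends to $0$. Since $m\ge\gamma/\delta$, the continuous function $z(s;\cdot,1)$ has zero left derivative everywhere, and it is constant.

For $t\le s$ let $g(s,t)=\mu(s+(s-t)x_n+I_{B^n})$. This function is continuous on the closed half-plane $\{t\le s\}$, and we have shown that
\begin{equation}\label{g}
\mu(\ell+I_P)=g\big(\ell(0),\min_P\ell\big).
\end{equation}
For constant $\ell$ this follows by continuity.

\medskip\noindent
{\bf Step 2.} Fix $s\in\R$ and let
$$
\bar\mu(u)=\mu(u)-g(s,\min\{s,\min u\}).
$$
This is a continuous valuation. It satisfies \eqref{g} with $g$ replaced by a continuous function $\bar g$ such that $\bar g(s,\cdot)=0$. Let $v=s+h$, where $h$ is finite and sublinear. We claim that
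\begin{equation}\label{cones}
\bar\mu(v+I_P)=0\quad\forall\,P\in\Ko^n.
\end{equation}
By continuity we may assume that $P$ is a polytope and that $v=\ell_1\vee\dots\vee\ell_k$, with $\ell_i(0)=s$. Replace $\ell_i$ by $\ell_i+i\epsilon$. By Lemma \ref{pa lemma}(i), the value of $\bar\mu$ becomes a sum of a bounded number of terms $\pm\bar g(s+i\epsilon,t)$, with $t$ bounded. These terms tend to $0$ with $\epsilon$, and \eqref{cones} follows.

Now let $\ell$ be affine with $\ell(0)=s'>s$, and let $P'=P\cap\{v\le\ell\}\in\Ko^n$. The maximum and the minimum of $\ell\vee v+I_P$ and $v+I_{P'}$ are $\ell+I_{P'}$ and $v+I_P$. Hence, by \eqref{cones},
\begin{equation}\label{two pieces}
\bar\mu(\ell\vee v+I_P)=\bar g\big(s',\min_{P'}\ell\big).
\end{equation}

\medskip\noindent
{\bf Step 3.} Let $t_0<s<s'$. We prove that $\bar g(s',\cdot)$ has zero right derivative at $t_0$. Let $\lambda=(s'-t_0)/(s-t_0)>1$, and for small $\delta\ge0$ set
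$$
\tau_\delta=-\frac{s'-s}{\lambda-1+\delta},\qquad t_\delta=s'+\lambda\tau_\delta.
$$
This agrees with the given value $t_0$ for $\delta=0$, and $t_\delta$ has positive derivative in $\delta$. For $\delta>0$ take points as in \eqref{points}, and let $p_i=\theta_i-2e_n$. Then $|p_i|\le3$ and $\sca{p_i}{\theta_i}\le-1/2$. Define $P=2|\tau_0|B^n$ and
$$
\ell_i=s'+\lambda\sca{p_i}\cdot,\qquad f=\max_i\ell_i,
$$
$$
v_0(x)=s+|x|-2x_n,\qquad v_i=v_{i-1}\vee\big(s+(1-\delta)\sca{p_i}\cdot\big).
$$
Note that $v_0\ge s+\sca{p_i}\cdot$, with equality on the ray through $\theta_i$.

If $s+(1-\delta)\sca{p_i}x>v_0(x)$, then $|x|-\sca{\theta_i}x<3\delta|x|$. So $x/|x|$ is within distance $\sqrt{6\delta}$ of $\theta_i$. By \eqref{points}, this has two consequences. First, $f=\ell_i$ wherever $v_i>v_{i-1}$. Second, on the ray through $\theta_i$ we have $v_{i-1}=s+\sca{p_i}\cdot$ and $v_i=s+(1-\delta)\sca{p_i}\cdot$.

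By the first consequence, the valuation property for the pair $f\vee v_{i-1}+I_P$ and $\ell_i\vee v_i+I_P$ gives
$$
\bar\mu(f\vee v_i+I_P)-\bar\mu(f\vee v_{i-1}+I_P)=\bar\mu(\ell_i\vee v_i+I_P)-\bar\mu(\ell_i\vee v_{i-1}+I_P).
$$
We compute the right-hand side by \eqref{two pieces}. On $\{v_i\le\ell_i\}$ we have $s+(1-\delta)\sca{p_i}x\le s'+\lambda\sca{p_i}x$. This means that $\sca{p_i}x\ge\tau_\delta$, that is, $\ell_i\ge t_\delta$. By the second consequence, equality is attained at a point $r\theta_i$ of this set. As $r\le2|\tau_\delta|$, this point lies in $P$. In the same way, the minimum of $\ell_i$ on $P\cap\{v_{i-1}\le\ell_i\}$ is $t_0$. Summing over $i$, we obtain
$$
m\,\big(\bar g(s',t_\delta)-\bar g(s',t_0)\big)=\bar\mu(f\vee v_m+I_P)-\bar\mu(f\vee v_0+I_P).
$$
The functions $f\vee v_m$ and $f\vee v_0$ are uniformly Lipschitz, equal $s'$ at the origin, and differ by at most $3\delta|x|$. As in Step 1, the right-hand side tends to $0$ with $\delta$. Since $m\ge\gamma/\delta$, our claim follows.

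\medskip\noindent
{\bf Step 4.} By Step 3, for $s<s'$ the difference $g(s',t)-g(s,t)$ does not depend on $t\le s$. Let $\varphi(s)=g(s,t)-g(0,t)$ for any $t\le\min\{s,0\}$, and let $\psi(t)=g(t,t)-\varphi(t)$. These functions are continuous, and $g(s,t)=\varphi(s)+\psi(t)$. By \eqref{g} and Proposition \ref{test}, $\mu(u)=\varphi(u(0))+\psi(\min u)$ on $\C^n$.
\end{proof}

\subsection{Valuations of degree $n$}

\begin{proposition}\label{degree n}
If $\mu$ is a continuous and invariant valuation of degree $n$ on $\C^n$, then $\mu=\mu_\Phi$ for some $\Phi\in\V_n$.
\end{proposition}

\begin{proof}
Note that $\mu(u\circ g^{-1})=(\det g)\,\mu(u)$ whenever $\det g>0$.

\medskip\noindent
{\bf Step 1.} We first invert \eqref{cylinder}. The map $E(w)=\mu(\widehat w)/\kappa_{n-1}$ is a continuous valuation on $\C^1$. Using the diagonal matrix with entries $\operatorname{sgn}\lambda,1,\dots,1,\lambda$, we see that $E(w(\cdot/\lambda))=|\lambda|E(w)$ for $\lambda\ne0$. In particular $E(w_{[\rho]})=\rho\,E(w(\rho\,\cdot)+I_{[-1,1]})$. So $E(w_{[\rho]})$ extends to a continuous function of $(w,\rho)\in\C^1\times[0,\infty)$ that vanishes for $\rho=0$.

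For $w\in\C^1_b$ define
$$
\Phi_0(w)=(n-1)\int_0^\infty\big(E(w)-E(w_{[\rho]})\big)\,\rho^{n-2}\,d\rho.
$$
The integrand vanishes as soon as $\dom w\subset[-\rho,\rho]$. Thus $\Phi_0$ is a boundedly continuous valuation, and it satisfies \eqref{hom Phi}. With $e(\rho)=E(w_{[\rho]})$ we have
$$
R^{-n}\Phi_0(w_{[R]})=\frac{e(R)}R-\frac{n-1}{R^n}\int_0^Re(\rho)\rho^{n-2}d\rho
=\frac d{dR}\Big(R^{1-n}\int_0^Re(\rho)\rho^{n-2}d\rho\Big).
$$
The expression in parentheses tends to $0$ as $R\to0$, and to $E(w)/(n-1)$ as $R\to\infty$. By \eqref{cylinder}, $\mu_{\Phi_0}(\widehat w)=\mu(\widehat w)$ for every $w\in\C^1_b$.

\medskip\noindent
{\bf Step 2.} Let $\bar\mu=\mu-\mu_{\Phi_0}$ on $\C^n_b$. This is a boundedly continuous and invariant valuation of degree $n$, and it vanishes on the functions $\widehat w$. We prove that $\bar\mu=0$.

By \eqref{three terms}, the value of $\bar\mu$ on a test function is $V_{n-1}(Q)\,Y(\ell,[-d,c])$ for some function $Y$. Taking $Q=B^{n-1}$, we see that $Y$ satisfies the hypotheses of Lemma \ref{kernel} with $k=1$. Let $a$ be its kernel. Fix $s\in\R$ and let $\alpha(\tau)=a(s,s+\tau)$. Then
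\begin{equation}\label{alpha}
\bar\mu(s+\lambda x_n+I_{D(Q;c,d)})=V_{n-1}(Q)\big(c\,\alpha(\lambda c)+d\,\alpha(-\lambda d)\big).
\end{equation}
For $P\in\Ko^n$ set
\begin{align*}
\sigma_1(P)&=(n-1)\int_0^1\bar\mu(s+\lambda x_n+I_P)\,(1-\lambda)^{n-2}\,d\lambda,\\
\sigma_2(P)&=\int_{\sfe}\alpha\big(\rho_P(\theta)\sca\theta{e_n}\big)\,\rho_P(\theta)^n\,d\theta.
\end{align*}
Both are continuous valuations, invariant under the shears of Corollary \ref{pyramids}. For $\sigma_2$ the invariance follows from \eqref{sphere}.

The cone volume of a subset of $\partial P$ is the volume of the union of the segments that join it to the origin. The number $\sigma_2(P)$ is $n$ times the integral of $\alpha(x_n)$ over $\partial P$ with respect to this measure. For $P=D(Q;c,d)$ and $0\le\lambda\le1$, the part of $\partial P$ where $x_n\ge\lambda c$ has cone volume $(1-\lambda)^{n-1}c\,V_{n-1}(Q)/n$. The analogous formula holds for the lower half. Comparing with \eqref{alpha}, we find that $\sigma_1=\sigma_2$ on double pyramids. By Corollary \ref{pyramids}, $\sigma_1=\sigma_2$ on $\Ko^n$.

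Now take $P=B^{n-1}\times[-d,c]$. The functions $s+\lambda x_n+I_P$ are of the form $\widehat w$, so $\sigma_1(P)=0$. Hence
$$
0=\frac{\sigma_2(P)}{\kappa_{n-1}}=c\,\alpha(c)+d\,\alpha(-d)+(n-1)\int_{-d}^c\alpha(\tau)\,d\tau.
$$
Letting $d\to0$, we see that $c^{n-1}\int_0^c\alpha$ is constant in $c>0$. So $\alpha=0$ on $(0,\infty)$, and in the same way on $(-\infty,0)$. As $s$ is arbitrary, $a=0$. By Proposition \ref{test}, $\bar\mu=0$.

\medskip\noindent
{\bf Step 3.} It remains to extend $\Phi_0$ continuously to $\C^1$. If $w\in\C^1$ attains its minimum at $0$, the radial functions $w(|x|)$ and $w(-|x|)$ belong to $\C^n$. For such $w$ let
$$
\Lambda(w)=\frac{\mu(w(|x|))+\mu(w(-|x|))}{n\kappa_n}.
$$
This depends continuously on $w$. We claim that $\Lambda(w)=\Phi_0(w)$ if $\dom w$ is bounded.

Let $v=w(0)+I_{[-R,R]}$, with $R$ large. Consider functions $w_1,w_2\ge v$ in $\C^1_b$ with $w_1(0)=w_2(0)=w(0)$. Write $[w_1,w_2]$ for the function equal to $w_1$ on $(-\infty,0]$ and to $w_2$ on $[0,\infty)$. The valuation property gives
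$$
\Phi_0([w_1,w_2])=\Phi_0([w_1,v])+\Phi_0([v,w_2])-\Phi_0(v).
$$
Therefore $\Phi_0(w(|r|))+\Phi_0(w(-|r|))=\Phi_0(w)+\Phi_0(w(-r))=2\Phi_0(w)$. By Step 2, the left-hand side equals $2\Lambda(w)$. This proves the claim.

For arbitrary $w\in\C^1$ and $T>w(0)$, let $w^T=w+I_{\{w\le T\}}\in\C^1_b$. If $T'>T$, the minimum and the maximum of $w^T$ and $w^{T'}\vee T$ are $w^{T'}$ and $T+I_{\{w\le T\}}$. Hence
$$
\Phi_0(w^{T'})=\Phi_0(w^T)+\Lambda(w^{T'}\vee T)-\Lambda(T+I_{\{w\le T\}}).
$$
It follows that $\Phi(w)=\lim_{T'\to\infty}\Phi_0(w^{T'})$ exists, and that
$$
\Phi(w)=\Phi_0(w^T)+\Lambda(w\vee T)-\Lambda(T+I_{\{w\le T\}}).
$$
The right-hand side is continuous on the open set $\{w:w(0)<T\}$, because the intervals $\{w\le T\}$ depend continuously on $w$ there. So $\Phi$ is continuous on $\C^1$, and it extends $\Phi_0$. The truncation $w\mapsto w^{T'}$ commutes with maxima, minima, dilations and the reflection. Hence $\Phi\in\V_n$. By Step 2, $\mu=\mu_\Phi$ on $\C^n_b$, and by continuity on $\C^n$.
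\end{proof}

\section{Proof of Theorems \ref{main} and \ref{density}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{facts} and Proposition \ref{lines}, formula \eqref{main formula} defines a continuous and invariant valuation.

Conversely, let $\mu$ be such a valuation, and write $\mu=\mu_0+\mu_++\mu_-$ as in Proposition \ref{decomposition}. By Proposition \ref{degree zero}, $\mu_0$ gives the first two terms of \eqref{main formula}. The valuations $\mu_+$ and $u\mapsto\mu_-(u^*)$ have degree $n$. By Proposition \ref{degree n}, they equal $\mu_\Phi$ and $\mu_\Psi$ for some $\Phi,\Psi\in\V_n$.

The uniqueness of $\Phi$ and $\Psi$ follows from Propositions \ref{decomposition} and \ref{lines}. The last statement holds because $(u(0),\min u)$ takes every value $(s,t)$ with $t\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The functionals \eqref{explicit} are continuous and invariant valuations, and these properties pass to limits that are uniform on compact sets.

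For the converse, let first $\D=\C^n$. The set $\A_m$ is invariant under the Legendre transform. If $u\in\A_m$ and $\theta\in\sfe$, then $u_\theta$ belongs to the corresponding compact subset of $\C^1$. So Theorem \ref{main} and Proposition \ref{one variable} show that $\mu$ can be approximated uniformly on each $\A_m$ by functionals \eqref{explicit}. We conclude by Lemma \ref{facts}(iii).

For general $\D$ we adapt a device of Mussnig \cite{M2}. Let $U_ku=u+((u-k)_+)^2$. The map $U_k:\C^n\to\C^n$ is continuous, and it commutes with maxima, minima and linear changes of variable. The function $U_ku$ is super-coercive, and it is finite if $u$ is. Let
$$
W_ku=\big(U_k((U_ku)^*)\big)^*.
$$
The Legendre transform exchanges finiteness and super-coercivity \cite[Theorem 11.8]{RW}. So $W_ku$ is finite and super-coercive, and it belongs to $\D$. By Lemma \ref{facts}(ii), $\mu\circ W_k$ is a continuous and invariant valuation on $\C^n$.

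If $u_k\to u$, then $U_ku_k\to u$ by Lemma \ref{facts}(i), and therefore $W_ku_k\to u$. The same holds along subsequences of the indices. Hence $\mu\circ W_k\to\mu$ uniformly on compact subsets of $\D$. It is now enough to choose, for each $k$, a functional \eqref{explicit} that differs from $\mu\circ W_k$ by at most $1/k$ on $\A_k$.
\end{proof}

\section{The planar case}

In this section we prove Theorem \ref{planar}. Let $J$ be the rotation of $\R^2$ by $\pi/2$, so that $\sca{Jx}y=\det(x,y)$. For $u\in\C^2$ and $\lambda>0$ define
$$
X_\lambda(u)=\{x\in\R^2:\ \lambda Jx\in\partial u(x)\}.
$$
Thus $x\in X_\lambda(u)$ if and only if $x$ minimizes $y\mapsto u(y)-\lambda\det(x,y)$. In particular $u(x)\le u(0)$ on $X_\lambda(u)$, and $X_\lambda(u\circ g^{-1})=gX_\lambda(u)$ for $g\in\SL(2)$.

\begin{lemma}\label{X}
The set $X_\lambda(u)$ is non-empty and convex. For all but countably many $\lambda$, the function $u$ has a constant value $t_u(\lambda)$ on it, and $t_u$ is non-decreasing.
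\end{lemma}

\begin{proof}
The operator $\partial u-\lambda J$ is maximal monotone, being the sum of a subdifferential and a skew-symmetric linear map. So its set of zeros $X_\lambda(u)$ is convex. By Minty's theorem, for each $\epsilon>0$ there is a point $x_\epsilon$ with $\lambda Jx_\epsilon-\epsilon x_\epsilon\in\partial u(x_\epsilon)$ (see \cite[Chapter 12]{RW} for these facts). Then $u(0)\ge u(x_\epsilon)+\epsilon|x_\epsilon|^2$, so the points $x_\epsilon$ are bounded. Any limit point as $\epsilon\to0$ belongs to $X_\lambda(u)$.

Let $\lambda<\tilde\lambda$, $x\in X_\lambda(u)$ and $\tilde x\in X_{\tilde\lambda}(u)$. The subgradient inequalities at $x$ and $\tilde x$ give
$$
\lambda\det(x,\tilde x)\le u(\tilde x)-u(x)\le\tilde\lambda\det(x,\tilde x).
$$
Hence $\det(x,\tilde x)\ge0$ and $u(x)\le u(\tilde x)$. The sets $u(X_\lambda(u))$ are therefore ordered, and only countably many of them can contain more than one point.
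\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
We define
$$
\mu(u)=\int_1^2t_u(\lambda)\,d\lambda.
$$
This is finite, as $\min u\le t_u\le u(0)$, and it is $\SL(2)$ invariant.

We first prove continuity. Let $u_k\to u$, and let $\lambda$ be outside the exceptional sets of $u$ and of all $u_k$. Points $x_k\in X_\lambda(u_k)$ satisfy $u_k(x_k)\le u_k(0)$, so they are bounded by Lemma \ref{facts}(iii). They also satisfy $u_k(x_k)+u_k^*(\lambda Jx_k)=0$. Suppose that $x_k\to x$ along a subsequence. The epi-convergence of $u_k$ and of $u_k^*$ gives
$$
u(x)\le\liminf u_k(x_k),\qquad u^*(\lambda Jx)\le\liminf u_k^*(\lambda Jx_k).
$$
On the other hand, $u(x)+u^*(\lambda Jx)\ge\sca x{\lambda Jx}=0$. It follows that $x\in X_\lambda(u)$ and $u_k(x_k)\to u(x)$. So $t_{u_k}(\lambda)\to t_u(\lambda)$, and $\mu(u_k)\to\mu(u)$ by dominated convergence.

Next, let $u\wedge v$ be convex. Fix $\lambda$ outside the exceptional sets of $u$, $v$, $u\vee v$ and $u\wedge v$, and omit it from the notation. Take $x\in X(u\wedge v)$. By symmetry we may assume that $u(x)\le v(x)$. Then $x\in X(u)$, so $t_u$ and $t_{u\wedge v}$ have a common value $t$. We have to show that $t_{u\vee v}=t_v$.

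Take $\tilde x\in X(v)$. If $u(\tilde x)\le v(\tilde x)$, then $\tilde x\in X(u\vee v)$ and we are done. Otherwise, by the lower semicontinuity of $u$, the point $\tilde x$ is a local minimum point of $u\wedge v-\lambda\det(\tilde x,\cdot)$, hence a global one. So $\tilde x\in X(u\wedge v)$ and $t_v=t$. By Lemma \ref{X}, the segment from $x$ to $\tilde x$ lies in $X(u\wedge v)$, and $u\wedge v=t$ on it. The closed sets $\{u\le t\}$ and $\{v\le t\}$ cover this segment and both meet it. Hence it contains a point where $u=v=t$. This point belongs to $X(u\vee v)$, so $t_{u\vee v}=t=t_v$. Integrating in $\lambda$, we see that $\mu$ is a valuation.

Finally, let $u(x)=|x-e_1|^2/2$. The equation $x-e_1=\lambda Jx$ gives $t_u(\lambda)=\lambda^2/(2+2\lambda^2)$. For $\rho>0$ we have $t_{u(\cdot/\rho)}(\lambda)=t_u(\rho^2\lambda)$. So $\rho\mapsto\mu(u(\cdot/\rho))$ is bounded and not constant. For a functional of the form \eqref{main formula} with $n=2$, and for a point-wise limit of such functionals, the corresponding function of $\rho$ is a linear combination of $1$, $\rho^2$ and $\rho^{-2}$. Such a combination is bounded only if it is constant. This completes the proof.
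\end{proof}

\end{document}
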